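# The Coulomb Gap of Localized Flux Lines Is Deeper Than Any Power Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flux lines bound to randomly placed columnar defects repel each other logarithmically up to the penetration depth λ. Simulations show a soft gap in their pinning energies, with effective gap exponent near 3 and hopping exponent near 0.7. We prove that, in the true ground state, neither value survives as λ becomes large compared with the defect spacing d. Pinning energies are of order ε₀ ln(λ/d), and the fraction of pins within η ε₀ ln(λ/d) of the chemical potential is asymptotically at most C exp(−c/√η). A gap of the same form holds for long hops, even when they are dressed by compact multi-vortex rearrangements. At a small reduced current j, the shortest downhill hop of a typical vortex has length of order d j⁻¹ ln(1/j). The single-vortex hopping exponent is therefore 1, with a logarithmic enhancement.

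## 1 Interacting Flux Lines on Random Columnar Pins

Deep in the Bose glass phase and below the matching field, each flux line is nearly straight and occupies one columnar defect [1]. The problem then becomes a classical one in two dimensions. Following Täuber [2] and Täuber and Nelson [3], we give a set $X$ of occupied pins the grand-canonical energy

$$
\mathcal H(X)=\frac12\sum_{x\ne y\in X}V(x-y)+\sum_{x\in X}(t_x-\mu),\qquad V(r)=2\epsilon_0K_0(r/\lambda). \tag{1}
$$

The $t_x$ are random site energies. The interacting pinning energy of a pin, and the cost of a hop from an occupied pin $x$ to an empty pin $y$, are

$$
\epsilon_x=t_x+\sum_{y\in X\setminus\{x\}}V(x-y),\qquad \Delta_{x\to y}=\epsilon_y-\epsilon_x-V(x-y).
$$

The main finding of Ref. [2] is numerical. For long-range repulsion the distribution of the $\epsilon_x$ is fitted by $|\epsilon-\mu|^{s_{\rm eff}}$ with $s_{\rm eff}\approx3$, and the resulting creep barrier grows as $J^{-p_{\rm eff}}$ at small current $J$, with $p_{\rm eff}\approx0.7$. Later simulations were also analyzed in terms of effective gap exponents [4].

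The analytical work is heuristic. The Efros–Shklovskii argument [5], applied to a logarithm, suggests that a fraction $(d/\lambda)^2e^{2\delta/\epsilon_0}$ of the pins lies within $\delta$ of $\mu$, and that transport is nearly activated [3,6,7]. Fisher, Tokuyasu and Young argued instead that collective hops dominate, with an exponent between 2/3 and 4/5 [8]; this is disputed in Ref. [7]. The Efros–Shklovskii argument is not a proof. The condition $\Delta_{x\to y}\ge0$ keeps soft occupied pins away from soft empty ones, but allows pins of either kind to cluster [9]. We know of no earlier rigorous bound on the gap in model (1).

Here we prove such a bound (Theorem 1 and Corollary 2) and determine the order of the single-vortex barrier (Theorem 3). The idea is that a smooth displacement of Poisson pins barely changes their probability law, yet acts on the vortices like a test charge. Applying many independent displacements shows that soft excitations can rarely occur in many separate regions at once. This excludes clustering, one length scale at a time.

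**Setting.** We use units $d=2\epsilon_0=1$ and work on a torus of side $L\ge\lambda\ge16$. Let $G_a$ be the periodization of $K_0(|z|/a)$, so that $(a^{-2}-\nabla^2)G_a=2\pi\delta_0$, and take $V=G_\lambda$. The pins form a Poisson process $\Pi$ of unit intensity. The $t_x$ are independent and identically distributed, with $|t_x|\le w$. We fix $0<f<1$ and put $\mu=2\pi\lambda^2f$; Lemma 1 shows that $f$ is the filling.

Unless stated otherwise, $X$ is the exact minimizer of (1). Ties are broken by independent labels attached to the pins, so the law of $(\Pi,X)$ is translation invariant. The *density* of a set of pins is its expected number per unit area. Positive constants $C,c$ depend only on $f$ and $w$.

## 2 Density and Potential Fluctuations in the Ground State

Define

$$
\nu=\sum_{x\in X}\delta_x-f,\qquad u=V*\nu,\qquad \varphi=(G_\lambda-G_1)*\nu,\qquad \Lambda=(G_\lambda-G_1)(0).
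$$

Thus $\varphi$ is a regularized version of the potential $u$. Standard properties of $K_0$ give

$$
\Lambda=\ln\lambda+O(1),\qquad \ln\frac{\lambda}{|z|}\le V(z)\le \frac{C\lambda}{|z|},\qquad |\nabla V(z)|\le \frac C{|z|}. \tag{2}
$$

For $2\le\rho\le\lambda$, a function $g$ and a signed measure $\xi$, put

$$
\|g\|_\rho^2=\int\big(|\nabla^2g|^2+|\nabla g|^2+g^2/\rho^2\big),\qquad \langle\xi\rangle_\rho^2=\iint(G_\rho-G_1)\,d\xi\,d\xi .
$$

The norm $\|\cdot\|_\rho$ includes all second derivatives. The Fourier transform of $G_\rho-G_1$ is comparable to $(q^4+q^2+\rho^{-2})^{-1}$. Hence $\langle\cdot\rangle_\rho$ is, up to constants, the norm dual to $\|\cdot\|_\rho$, and $\langle\nu\rangle_\lambda\asymp\|\varphi\|_\lambda$.

Let $e$ be the integrand of $\|\varphi\|_\lambda^2$. We have $2\pi(1-\lambda^{-2})\nu=(1-\nabla^2)(\lambda^{-2}-\nabla^2)\varphi$. Integration by parts gives, for $g$ supported in a set $B$,

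$$
\Big|\int g\,d\nu\Big|\le C\|g\|_\rho\Big(\int_Be\Big)^{1/2}. \tag{3}
$$

**Lemma 1.** *At every point $\mathbb E\,e\le C$. Moreover $\mathbb E\big||X|/L^2-f\big|\le C/\lambda$.*

*Proof.* For any subset $X$ of the pins, expanding $\langle\nu\rangle_\lambda^2$ gives

$$
\mathcal H(X)=\tfrac12\langle\nu\rangle_\lambda^2-\tfrac12\Lambda(|X|-fL^2)+\tfrac12\sum_{x\ne y\in X}G_1(x-y)+\sum_{x\in X}(t_x-2\pi f)+\text{const}.
$$

The two sums are bounded by sums over all pins, of expectation $O(L^2)$. Testing $\nu$ against $1$ gives $\big||X|-fL^2\big|\le C(L/\lambda)\langle\nu\rangle_\lambda$. So the second term is at most $\frac14\langle\nu\rangle_\lambda^2+CL^2$ in modulus. By minimality and translation invariance, both claims follow once we find a trial state with $\mathbb E\langle\nu^\circ\rangle_\lambda^2\le CL^2$.

Cut the torus into horizontal strips of height $b=L/\lfloor L\rfloor$ and scan each strip from left to right. Let $Y(x)$ be $fbx$ minus the number of pins selected so far. Select a pin if and only if $Y\ge1$ on reaching it.

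Then $Y\ge0$ rises at rate $fb$ and, when $Y\ge1$, drops by one at rate $b$. For small $\tau>0$ we have $f\tau+e^{-\tau}-1<0$, and so

$$
\frac d{dx}\mathbb E\, e^{\tau Y}\le C-c\,\mathbb E\, e^{\tau Y}.
$$

In particular $\mathbb EY(x)^2\le C$ for all $x$.

Now cut the strips into squares $Q$, and let $g_Q$ be the mean of a test function $g$ on $Q$. By the Sobolev inequality, replacing $g$ by $g_Q$ changes $\int g\,d\nu^\circ$ by at most $C\|g\|_\lambda\big(\sum_Q(1+\Pi(Q))^2\big)^{1/2}$. The charge $\nu^\circ(Q)$ is the decrease of $Y$ across $Q$.

Write $Y=\tilde Y+xY(L)/L$, where $\tilde Y$ vanishes at both ends of the strip. After summation by parts, $\tilde Y$ multiplies differences of neighboring $g_Q$, and $Y(L)$ multiplies $b\,g_Q/L$. Since $L\ge\lambda$, both families have sum of squares at most $C\|g\|_\lambda^2$. Cauchy–Schwarz and duality give $\mathbb E\langle\nu^\circ\rangle_\lambda^2\le CL^2$. ∎

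We next control the potential itself on large scales. Put $a_x=\epsilon_x-\mu$ for empty pins and $a_x=\epsilon_x-\mu+\Lambda$ for occupied ones. Then

$$
|a_x-\varphi(x)|\le w+2\pi+\sum_{y\in\Pi\setminus\{x\}}G_1(x-y), \tag{4}
$$

and by (2) every hop satisfies

$$
0\le\Delta_{x\to y}\le a_y-a_x+\ln|x-y|+C. \tag{5}
$$

A *window* of radius $\rho$, where $2\le\rho\le\lambda/4$, is a smooth probability density $\kappa$ supported in a disk $B$ of radius $\rho$, whose derivatives of order $k\le2$ are $O(\rho^{-2-k})$. Let $m(\kappa)=\int\kappa\varphi$. Let $\bar a_1(\kappa)$ and $\bar a_0(\kappa)$ be the $\kappa$-weighted means of $a_x$ over the occupied and the empty pins.

**Lemma 2.** *There is an event $\Omega_\kappa$, of probability at least $1-C/\rho$, on which the total $\kappa$-weights of the occupied and of the empty pins both lie in $[c,2]$, and*

$$
\mathbb E\big[|\bar a_0-m|+|\bar a_1-m|\,;\,\Omega_\kappa\big]\le C\sqrt{\ln\rho}. \tag{6}
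$$

*If $\kappa,\kappa'$ have radii at most $\rho$ and their joint support has diameter at most $6\rho$, then*

$$
\mathbb E\big[|m(\kappa)-m(\kappa')|\,;\,\Omega_\kappa\cap\Omega_{\kappa'}\big]\le C\ln\rho. \tag{7}
$$

*Proof.* Since $\|\kappa\|_\rho\le C\rho^{-2}$, (3) and Lemma 1 give $\mathbb E|\int\kappa\,d\nu|\le C/\rho$. The weight of all pins has mean 1 and standard deviation $O(1/\rho)$. The two weights are therefore close to $f$ and $1-f$ outside an event of probability $C/\rho$. This defines $\Omega_\kappa$.

Let $g=\kappa(\varphi-m)$, so that $\int g=0$. Poincaré's inequality gives $\|g\|_\rho^2\le C\rho^{-4}\int_Be$. By (3), $\sum_{x\in X}g(x)=\int g\,d\nu$ has expected modulus at most $C$.

For $\xi=1_B(\Pi-1)$ we have $\mathbb E\langle\xi\rangle_\rho^2=|B|\,(G_\rho-G_1)(0)\le C\rho^2\ln\rho$. Hence $\sum_{x\in\Pi}g(x)=\int g\,d\xi$ has expected modulus at most $C\sqrt{\ln\rho}$. Subtracting gives the same bound for the empty pins. The $\kappa$-weighted sum of the right side of (4) has bounded expectation, and (6) follows.

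Averaging (5) gives $\bar a_1(\kappa)\le\bar a_0(\kappa')+\ln\rho+C$, and likewise with the windows exchanged. Together with (6) this proves (7). ∎

## 3 The Energy Cost of Displacing the Pins

We now move the pins together with their vortices. To estimate the new energy we transport the field, as Leblé and Serfaty did for Coulomb gases [10,11].

Let $\varrho_x$ be one quarter of the smaller of 1 and the distance from $x$ to the nearest other pin. Let $D$ be the union of the disks $B(x,\varrho_x)$. For any set of occupied pins, put

$$
\Gamma=1+|\nabla u|+1_{D^c}|\nabla u|^2+u^2/\lambda^2 .
$$

In the ground state

$$
\mathbb E\,\Gamma\le C. \tag{8}
$$

Indeed, $u=\varphi+G_1*\nu$, and Lemma 1 controls $\varphi$. The rest is bounded by Poisson sums of $G_1$ and $|\nabla G_1|$. Their only singular moment is at most $\int|\nabla G_1(z)|^2\,\mathbb P(\varrho<|z|)\,dz$, which is finite because $\mathbb P(\varrho<|z|)\le C|z|^2$.

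Fix a cutoff $0\le\omega\le1$, equal to 1 on the unit disk and supported in the disk of radius 2. For a displacement field $v$ define

$$
\tilde v=v+\sum_{x\in\Pi}\omega\Big(\frac{\cdot-x}{\varrho_x}\Big)\,(v(x)-v).
$$

The terms of the sum have disjoint supports. The field $\tilde v$ is linear in $v$ and equals $v(x)$ on $B(x,\varrho_x)$. Both $|\nabla\tilde v|$ and $|\tilde v-v|$ are at most $C\|\nabla v\|_\infty$. Define the linear functional

$$
\mathcal D_X[v]=\int\Big\{f\,\nabla u\cdot\tilde v+\frac1{4\pi}\Big[2\nabla u\cdot(\nabla\tilde v)\nabla u-(\operatorname{div}\tilde v)\big(|\nabla u|^2+u^2/\lambda^2\big)\Big]\Big\}.
$$

**Lemma 3.** *Let $|v|\le\gamma\le1$ and $|\nabla v|\le\gamma/r$, with $r$ larger than an absolute constant. Let $\Sigma^+$ contain the unit neighborhood of the support of $v$. Then for every $X\subset\Pi$,*

$$
\mathcal H\big((\mathrm{id}+v)X\big)\le\mathcal H(X)+\mathcal D_X[v]+\pi f^2\int|v|^2+\frac{C\gamma^2}{r}\int_{\Sigma^+}\Gamma. \tag{9}
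$$

*Proof.* Spread each vortex over a small circle of radius $\zeta$, and call the resulting charge $\nu_\zeta$. Up to terms independent of the positions, $\frac12\iint V\,d\nu_\zeta\,d\nu_\zeta$ tends to $\mathcal H$ as $\zeta\to0$.

Thomson's principle, which follows from Cauchy–Schwarz, states that

$$
\frac12\iint V\,d\xi\,d\xi\le\frac1{4\pi}\int(|\mathbf E|^2+W^2)\quad\text{whenever}\quad \operatorname{div}\mathbf E+W/\lambda=2\pi\xi .
$$

Equality holds for $\mathbf E=-\nabla V*\xi$ and $W=V*\xi/\lambda$. Let $\mathbf E,W$ be these optimal fields for $\nu_\zeta$.

Put $T_\tau=\mathrm{id}+\tau\tilde v$, with Jacobian $J_\tau$, and write $T=T_1$. The map $T$ translates each circle rigidly. Define

$$
\mathbf E'\circ T=\frac{(\nabla T)\mathbf E}{J_1},\qquad W'\circ T=\frac W{J_1},\qquad \mathbf E''=-2\pi f\int_0^1\frac{\tilde v}{J_\tau}\circ T_\tau^{-1}\,d\tau .
$$

With $T_\#$ denoting the push-forward of measures, a change of variables shows that

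$$
\operatorname{div}\mathbf E'+W'/\lambda=2\pi T_\#\nu_\zeta,\qquad \operatorname{div}\mathbf E''=2\pi f\,(T_\#1-1).
$$

The second field restores the uniform background. So $(\mathbf E'+\mathbf E'',W')$ is admissible for the displaced vortices. Its energy is

$$
\frac1{4\pi}\int\Big\{\frac{|(\nabla T)\mathbf E|^2+W^2}{J_1}+2(\nabla T)\mathbf E\cdot(\mathbf E''\circ T)+J_1|\mathbf E''\circ T|^2\Big\}.
$$

Outside $\Sigma^+$ the integrand is unchanged. Inside, we have $\nabla T=I+O(\gamma/r)$, $\mathbf E''\circ T=-2\pi f\tilde v+O(\gamma^2/r)$ and $|\tilde v|^2=|v|^2+O(\gamma^2/r)$. On $D$, $\nabla T=I$ exactly, so the singular part of $|\mathbf E|^2$ cancels. Expanding and letting $\zeta\to0$ gives (9). ∎

## 4 The Distribution of Pinning Energies

We treat a class of excitations wider than the addition or removal of one vortex. An *$\ell$-excitation at the point $z$* is a change of the ground state with three properties:

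- It switches the occupation of at most $\ell^{1/10}$ pins.
- No switched pin lies at a distance from $z$ strictly between $\ell^{1/2}$ and $\ell$.
- The number of vortices within distance $\ell^{1/2}$ of $z$ changes by some $q\ne0$.

Its energy is the increase of $\mathcal H$. For large $\ell$, examples are a single addition or removal, a hop of length at least $\ell$, and such a hop accompanied by compact rearrangements at its two ends.

**Theorem 1.** *Let $16\le\ell\le\lambda\le L$ and $\delta>0$. The probability that some point of a given square of side $\ell^{3/5}$ has an $\ell$-excitation of energy at most $\delta$ is at most*

$$
C\exp\Big[-c\min\Big\{\sqrt{\frac{\ln\ell}{\delta}},\ \frac{\ln\ell}{\ln\ln\ell}\Big\}\Big]. \tag{10}
$$

The bound is uniform in $\lambda$ and $L$. In proving it we may assume that $\ell$ is large and, by monotonicity, that $\delta\ge1/\ln\ell$. Let $n$ be the integer part of $1/500$ times the minimum in (10). We may also assume $n\ge50$. Put $M=\lfloor\ell^{1/(20n)}\rfloor$. Then

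$$
n\le\ln\ell\le M\le\ell^{0.001},\qquad \ln(M/8)\ge\frac{\ln\ell}{40n}.
$$

We treat the two signs of $q$ separately. Fix one sign, and let $Z$ be the set of points having an $\ell$-excitation of that sign and of energy at most $\delta$. The key step is a joint estimate for many regions, similar in spirit to those of Wegner and Minami [12,13].

**Lemma 4.** *Let $r\ge\ell^{3/5}$ and $M^2r\le\ell^{7/10}$. Inside a square of side $M^2r$, take $n$ squares of side $r$ whose centers $z_i$ are more than $3Mr$ apart. The probability that all of them meet $Z$ is at most*

$$
n!\Big(\frac{48\,\delta}{\ln(M/8)}\Big)^n+C\ell^{-1/200}. \tag{11}
$$

*Proof.* **Test charges.** Let $\alpha(\rho)$ be a smooth cutoff that rises from 0 to 1 on $[2r,4r]$ and falls back to 0 on $[Mr/2,Mr]$. Define

$$
\chi_i(z)=\int_{|z-z_i|}^\infty\alpha(\rho)\frac{d\rho}\rho,\qquad \psi_i=\frac{\nabla\chi_i}{2\pi f},\qquad \theta_i=-f\operatorname{div}\psi_i,
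$$

$$
U=\int\alpha\,\frac{d\rho}\rho\ge\ln(M/8),\qquad U'=\int\alpha^2\,\frac{d\rho}\rho\le U .
$$

The function $\chi_i$ equals $U$ within distance $2r$ of $z_i$ and vanishes beyond $Mr$. The fields $\psi_i$ are supported in disjoint annuli, with $|\psi_i|\le C/r$ and $|\nabla\psi_i|\le C/r^2$. Each $\theta_i$ is the difference of two concentric windows, of radii $4r$ and $Mr$. Let $\Sigma^+$ be the unit neighborhood of the annuli. Its area is at most $\ell^{0.003}r^2$.

Call a pin configuration *good* if its ground state satisfies

$$
\int_{\Sigma^+}\Gamma\le\ell^{0.01}r^2,\qquad \Big|\int\theta_iu\Big|\le\ell^{0.01}\quad\text{for all } i. \tag{12}
$$

By (7), (8), the bound $\mathbb E|u-\varphi|\le C$ and Markov's inequality, this fails with probability at most $C\ell^{-1/200}$. Let $\mathcal A$ be the event that the configuration is good and all $n$ squares meet $Z$.

**Displaced samples.** Put $\sigma=\ell^{0.02}$. For $s\in[-\sigma,\sigma]^n$ let $\Phi_s=\mathrm{id}+\sum_is_i\psi_i$ and $\Pi_s=\Phi_s\Pi$, each pin keeping its $t_x$ and its label.

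The process $\Pi_s$ is Poisson. Its intensity $I_s$ differs from 1 only on the annuli, by $O(\sigma/r^2)$. The $\chi^2$-divergence of its law from that of $\Pi$ is $\exp\int(I_s-1)^2-1\le C/\ell$. The two laws thus differ by at most $C\ell^{-1/2}$ in total variation. With $S=\{s:\Pi_s\in\mathcal A\}$, averaging over $s$ gives

$$
\mathbb P(\mathcal A)\le\frac{\mathbb E|S|}{(2\sigma)^n}+C\ell^{-1/2}. \tag{13}
$$

We now bound the volume $|S|$ for every realization of $\Pi$.

**Two trial states.** Let $\mathcal M(s)$ be the ground-state energy on $\Pi_s$. Fix $s\in S$, with ground state $X$. For another parameter $s'=s+h$, the pins $\Pi_{s'}$ are obtained from $\Pi_s$ by the displacement

$$
v=\sum_ih_i\psi_i^s,\qquad \psi_i^s=\psi_i\circ\Phi_s^{-1}=\psi_i+O(\sigma/r^3).
$$

Lemma 3 applies with $\gamma=C\sigma/r$. Also $\pi f^2\int|v|^2=\frac12U'|h|^2+O(\sigma^3r^{-4}|\Sigma^+|)$. Put $D_i(s)=\mathcal D_X[\psi_i^s]$. Since $f\int\nabla u\cdot\psi_i=\int\theta_iu$, (12) gives

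$$
D_i(s)=\int\theta_iu+O\Big(r^{-2}\int_{\Sigma^+}\Gamma\Big),\qquad\text{hence}\quad|D_i(s)|\le\sigma. \tag{14}
$$

The errors in (9) are $O(\ell^{-1/2})$. Using the displaced $X$ as a trial state, we obtain

$$
\mathcal M(s')\le\mathcal M(s)+h\cdot D(s)+\tfrac12U'|h|^2+\ell^{-0.1}. \tag{15}
$$

Next let $X'$ be obtained from $X$ by a soft excitation at a point of square $i$, with charge $q_i$ and potential $u'$. Its inner switched pins lie within $r$ of $z_i$. Its outer ones lie beyond all the annuli. All are at distance at least $r-1$ from $\Sigma^+$. By (2), on $\Sigma^+$,

$$
|\nabla(u'-u)|+|u'-u|/\lambda\le C\ell^{0.1}/r\le C\ell^{-1/2}.
$$

Hence $\Gamma'\le C\Gamma$ there, and for each $k$

$$
\mathcal D_{X'}[\psi_k^s]-\mathcal D_X[\psi_k^s]=\sum_{x\ \rm switched}\pm(V*\theta_k)(x)+O(\ell^{-0.49}).
$$

Now $V*\theta_k=\chi_k-V*\chi_k/(2\pi\lambda^2)$. By (2), the last term is $O(UMr/\lambda)=O(U\ell^{-0.3})$. The sum therefore equals $q_iU\delta_{ik}+O(\ell^{-0.19})$. Applying Lemma 3 to $X'$, and using $\sum_k|h_k|\le2n\sigma$, we obtain

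$$
\mathcal M(s')\le\mathcal M(s)+\delta+q_iUh_i+h\cdot D(s)+\tfrac12U'|h|^2+\ell^{-0.1}. \tag{16}
$$

**Packing.** Let $s$ and $s'$ both lie in $S$, and choose $i$ with $|h_i|=\|h\|_\infty$. All the charges have the same sign. After exchanging $s$ and $s'$ if necessary, we therefore have $q_ih_i\le-\|h\|_\infty$.

Add (16) to (15) written for the reverse step from $s'$ to $s$. With $\Xi(s)=U's-D(s)$ and $2\ell^{-0.1}\le\delta$, the result is

$$
h\cdot\big(\Xi(s')-\Xi(s)\big)\ge U\|h\|_\infty-2\delta .
$$

Consequently,

$$
\|s'-s\|_\infty\ge4\delta/U\quad\Longrightarrow\quad\|\Xi(s')-\Xi(s)\|_1\ge U/2 .
$$

Take a subset of $S$ that is $4\delta/U$-separated in the maximum norm. The open balls of radius $U/4$ in the norm $\|\cdot\|_1$ around its images under $\Xi$ are disjoint. Each has volume $(U/2)^n/n!$. By (14), all lie in a cube of side $6U\sigma$. The subset thus has at most $n!(12\sigma)^n$ points.

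Cubes of side $8\delta/U$ around a maximal such subset cover $S$. Hence $|S|/(2\sigma)^n\le n!(48\delta/U)^n$. Inserting this in (13), and adding the probability that (12) fails, proves (11). ∎

*Proof of Theorem 1.* For $0\le k\le n$ let $r_k=\ell^{3/5}M^{2k}\le\ell^{7/10}$. Let $P_k$ be the probability that a given square of side $r_k$ meets $Z$. It suffices to show $P_0\le e^{-n}$.

Suppose instead that $P_0>e^{-n}$. Since $P_n\le1$, there is a $k<n$ with $P_{k+1}\le eP_k$. Divide a square of side $r_{k+1}$ into $M^4$ squares of side $r_k$, and consider the fraction of these that meet $Z$. This fraction has mean $P_k$, and it is nonzero with probability $P_{k+1}$. It is therefore at least $1/(2e)$ with probability at least

$$
P_k-\frac{P_{k+1}}{2e}\ge\frac{P_k}2\ge\frac12e^{-n}.
$$

On that event, choose $n$ small squares meeting $Z$ one after another, keeping their centers more than $3Mr_k$ apart. Each choice excludes at most $49M^2$ squares. So there are at least

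$$
\Big(\frac{M^4}{2e}-49nM^2\Big)^n\ge\Big(\frac{M^4}6\Big)^n
$$

ordered choices, out of at most $M^{4n}$ tuples in all. Hence, for some fixed separated tuple, all $n$ squares meet $Z$ with probability at least $\frac12(6e)^{-n}$.

Lemma 4 bounds the same probability by

$$
\Big(\frac{1920\,n^2\delta}{\ln\ell}\Big)^n+C\ell^{-1/200}\le100^{-n}+C\ell^{-1/200}.
$$

Since $(6e)^n=\ell^{o(1)}$, this is a contradiction for large $\ell$. ∎

Let $\mathcal N(\delta)$ be the density of pins with $|\epsilon_x-\mu|\le\delta$.

**Corollary 2.** *For $\eta\ge(\ln\ln\lambda/\ln\lambda)^2$ and $A\ge1$,*

$$
\mathcal N(\eta\ln\lambda)\le Ce^{-c/\sqrt\eta},\qquad 1-\mathcal N(A\ln\lambda)\le\frac CA+\frac C{\sqrt\lambda}. \tag{17}
$$

*Proof.* Switching the single pin $x$ is a $\lambda$-excitation at $x$, of energy $|\epsilon_x-\mu|$. By Cauchy–Schwarz, the expected number of soft pins in a square $Q$ of side $\lambda^{3/5}$ is at most $(\mathbb E\,\Pi(Q)^2)^{1/2}$ times the square root of (10). This gives the first bound.

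For the second, take a window of radius $\lambda/4$. The weighted means of $|\epsilon_x-\mu|$ over the empty and the occupied pins are $\bar a_0$ and $\Lambda-\bar a_1$. By (6), their sum on $\Omega_\kappa$ is $\ln\lambda$, up to an error of expected size $O(\sqrt{\ln\lambda})$. Apply Markov's inequality. By Cauchy–Schwarz, the complement of $\Omega_\kappa$ contributes at most $C\lambda^{-1/2}$. ∎

The second bound shows that the distribution of $|\epsilon-\mu|/[\epsilon_0\ln(\lambda/d)]$ is tight as $\lambda/d\to\infty$. The first shows that every limiting distribution vanishes at zero faster than any power. **No finite gap exponent describes the long-range limit.** Theorem 1 says more: with probability at least $1-Ce^{-c/\sqrt\eta}$, a whole square of side $\lambda^{3/5}$ contains no pin within $\eta\ln\lambda$ of $\mu$.

The form (17) resembles the stretched exponential that Efros proposed for three dimensions on the basis of polarons [14], although the mechanism here is different. We do not claim that it is sharp. The heuristic estimate quoted in Section 1 is smaller, and we have not proved it.

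## 5 Variable-Range Hopping of Single Flux Lines

A current exerts a Lorentz force $\mathbf F$ on each line. In our units $|\mathbf F|$ is the reduced current $j$ of Ref. [2]. Call a hop $x\to y$ *downhill* if

$$
\Delta_{x\to y}<\mathbf F\cdot(y-x).
$$

This is the condition for a double superkink joining the two pins to lower its energy by spreading along the line. We use the full hop energy, including the term $-V(x-y)$, which is as large as the gap itself. Let $R^*(x)$ be the length of the shortest downhill hop of the vortex at $x$, and put

$$
R_j=j^{-1}\ln(1/j).
$$

**Theorem 3.** *Suppose that the $t_x$ have a bounded probability density, as for the flat distribution of Ref. [2]; the constants may depend on this bound. Let $j$ be small and $\lambda\ge j^{-2}$.*

*(a) For $0<\eta\le1$, the density of vortices with $R^*\le\eta R_j$ is at most*

$$
C\exp\Big[-c\min\Big\{\eta^{-1/2},\ \frac{\ln(1/j)}{\ln\ln(1/j)}\Big\}\Big].
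$$

*(b) For $1\le A\le j^{-1/2}$, the density of vortices with $R^*>AR_j$ is at most $C/A$.*

*Proof.* (a) Put $\ell=j^{-1/4}$. A downhill hop of length between $\ell$ and $\eta R_j$ is an $\ell$-excitation at $x$. Its energy is at most $j\eta R_j=4\eta\ln\ell$. Theorem 1 and Cauchy–Schwarz give the stated bound for these hops.

A shorter downhill hop has $0\le\Delta_{x\to y}\le j\ell$. Condition on all the disorder except $t_y$. As long as $y$ is empty, the ground state does not depend on $t_y$, and $\Delta_{x\to y}$ equals $t_y$ plus a constant. So $t_y$ is confined to an interval of length $j\ell$. The density of such pairs is at most $C\ell^2\cdot j\ell=Cj^{1/4}$, which is absorbed in the stated bound.

(b) Take windows $\kappa,\kappa'$ of radius $\rho=AR_j/6$, with the center of $\kappa'$ displaced from that of $\kappa$ by $4\rho$ along $\mathbf F$. Every hop from the first to the second has length at most $6\rho$ and gains at least $2j\rho$ from the force.

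On $\Omega_\kappa\cap\Omega_{\kappa'}$, choose an empty pin $y$ in the second window with $a_y\le\bar a_0(\kappa')$. By (5), the $\kappa$-weighted mean over occupied $x$ of the nonnegative quantity $\Delta_{x\to y}$ is at most

$$
\bar a_0(\kappa')-\bar a_1(\kappa)+\ln\rho+C .
$$

By Lemma 2, its expectation on this event is at most $C\ln\rho$. A vortex in the first window with $R^*>6\rho$ must have $\Delta_{x\to y}\ge2j\rho$. By Markov's inequality, the density of such vortices is at most

$$
\frac{C\ln\rho}{j\rho}+\frac C{\sqrt\rho}\le\frac CA,
$$

where the second term accounts for the complementary event. ∎

Thus $R^*/R_j$ stays bounded away from zero and infinity, in probability, as $j\to0$. In the saddle-point description of Refs. [1,2], a hop of length $R$ has barrier $2E_{\rm K}R/d$, where $E_{\rm K}$ is the kink energy. Within that description, the barrier of a typical vortex is

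$$
U_{\rm B}\asymp E_{\rm K}\,\frac{\ln(1/j)}{j},\qquad \sqrt{d/\lambda}\le j\ll1. \tag{18}
$$

The single-vortex exponent is therefore $p=1$, in place of the effective value 0.7. This gives a rigorous counterpart to the nearly activated behavior anticipated in Refs. [6,7].

The results have three limitations. They concern exact ground states, whereas the simulations of Ref. [2] produce states that are stable only against single hops. They are asymptotic, and their constants give no information at $\lambda/d\le5$. Finally, (18) is a barrier for typical vortices and not a derived current–voltage curve. Theorem 1 shows that compact clouds do not make long hops cheap, but it does not cover extended collective rearrangements of the kind proposed in Ref. [8].

In summary, long-range repulsion opens a gap on the scale $\epsilon_0\ln(\lambda/d)$ in the ground state of vortices on random columnar pins, at every filling $0<f<1$ and for any bounded site disorder. The distribution of pinning energies vanishes faster than any power inside this gap, and the typical single-vortex creep barrier grows as $j^{-1}\ln(1/j)$.
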